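\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\mathchardef\mhyphen="2D
\newcommand{\ttv}{t\mhyphen t^\prime\mhyphen V}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Conductivity of interacting chains at infinite temperature:\\
An explicit disorder threshold for insulating behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kubo conductivity $\sigma(i\eta)$ of two disordered lattice
models at infinite temperature, taking the thermodynamic limit first. For the
$XXZ$ chain with unit exchange and fields uniform in $[-W,W]$, we prove that
$\sigma(i\eta)\le C\eta^{9/10}$ whenever $W\ge10^4$ and the interaction lies
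below a constant independent of $W$. The dc conductivity then vanishes. Earlier
proofs of anomalous transport in such chains apply only beyond an unspecified
disorder strength. For the $XXZ$ and $\ttv$ chains we also prove
$\sigma(i\eta)\le C\eta^a$, for any $a<1$, above a threshold that does not
depend on the interaction. No assumption on level statistics is made.
\end{abstract}

\maketitle

\section{Introduction}

Independent particles in a random one-dimensional potential carry no dc
current. Basko, Aleiner and Altshuler argued that such an insulator can survive
weak interactions,\cite{bas06} and Oganesyan and Huse showed how to pose the
question at infinite temperature.\cite{oga07} Berkelbach and Reichman examined
it through the conductivity at imaginary frequency.\cite{ber10} On rings of up
to 16 sites they found $\sigma(i\eta)\propto\eta$ at strong disorder, and they
placed the critical field of the $XXZ$ chain between 3 and 4. Later numerical
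work, guided by the avalanche instability,\cite{der17} has moved the estimates
for many-body localization (MBL) to considerably larger fields.\cite{mor22,sel22}
It also suggests that weak interactions delocalize the chain below a finite
disorder strength.\cite{col24}

Rigorous work has advanced along two lines. Imbrie's construction of
MBL\cite{imb16} and its recent successors\cite{der26,bor26} assume a bound on
level attraction, which remains unproved. Unconditional localization is known
for heavy-tailed weak links\cite{bor26} and in fixed energy intervals above the
ground state.\cite{elg26} The result closest to ours is that of De Roeck,
Giacomin, Huveneers and Pro\'sniak.\cite{der24} They proved that a strongly
disordered chain is localized with a probability that is at least exponentially
small in its length, and deduced that heat conduction is anomalous. Their
perturbation has size $(\gamma/2)^{|I|}$ on an interval $I$, where $\gamma$ is
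an unspecified small constant that depends on a bound on the Ising coupling.
Their estimates are very conservative.\cite{sca26} To our knowledge, no definite
strength of bounded disorder has been shown to give the interacting chain zero
dc conductivity.

In this work we supply one: $W=10^4$ suffices for the weakly interacting $XXZ$
chain. More generally, weak fermionic interactions that decay by a factor
smaller than $2^{-10}$ per site leave insulating regions intact. We take from
Refs.~\onlinecite{imb16,der24} the use of successive local transformations,
fractional moments\cite{aiz93} and a gain from overlapping supports. The new
ingredient is a way of postponing nearly resonant terms. It reduces every
probability estimate in the iteration to an integral over a single field.

\section{Imaginary frequency conductivity}
\label{sec:kubo}

Let $H$ be either of the rings of $L$ sites defined in Sec.~\ref{sec:models},
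and let $j$ be its particle current. Write
$\langle A,B\rangle=2^{-L}\mathrm{Tr}A^\dagger B$, with norm $\|\cdot\|_2$, and
$\cL=[H,\cdot]$. The trace runs over all particle numbers. The Kubo formula of
Ref.~\onlinecite{ber10} and its disorder-averaged limit are
\begin{equation}
\sigma_L(i\eta)=\frac{\beta}{L}\Big\langle j,\frac{\eta}{\eta^2+\cL^2}\,j\Big\rangle,
\qquad
\sigma(i\eta)=\limsup_{L\to\infty}\mathbb{E}\,\sigma_L(i\eta).
\end{equation}
The dc conductivity is the limit $\eta\to0$ of $\sigma(i\eta)$. Both
$\|j\|_2^2$ and $\mathbb{E}\|\cL j\|_2^2$ are of order $L$, so the
Cauchy--Schwarz inequality gives $\sigma(i\eta)\ge\beta\eta/C$ for $\eta\le1$.
An exponent larger than one is thus impossible.

Upper bounds come from rare insulating regions. This mechanism is due to Agarwal
et al.,\cite{aga15} and De Roeck, Huveneers and Olla applied it rigorously to
the Green--Kubo formula.\cite{der20} Let $\cB$ be a block of $\ell$ consecutive
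sites, $H_\cB$ the part of $H$ supported in it, and $Q$ the number of particles
in its right half. We call $\cB$ an \emph{$r$-barrier} if there is a
number-conserving operator $O$ with
\begin{equation}
\|O\|\le2\ell,\qquad \|[H_\cB,Q+O]\|\le e^{-r\ell},
\end{equation}
acting only on sites of $\cB$ that $H$ does not couple to the outside.

\begin{lemma}\label{lem:kubo}
Suppose that, for all large $\ell$, a block is an $r$-barrier with probability
at least $e^{-c\ell}$. Then for every $a<1-4c/(2r+c)$ there is a constant $C$
with $\sigma(i\eta)\le C\beta\eta^a$ for $0<\eta\le1$.
\end{lemma}

\begin{proof}
Take $\lfloor L/\ell\rfloor$ consecutive blocks. They are barriers
independently. The chance that none is a barrier tends to zero as $L\to\infty$,
and $\sigma_L\le C\beta/\eta$ always, so we may ignore this event. Label the
barriers by their central cuts $b$, and let $d_b\ge\ell$ be the distance to the
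next one. Subtract the trace from each $O_b$.

Let $j_x$ be the current through the cut between $x$ and $x+1$, so that
$j=\sum_xj_x$ up to an irrelevant sign. With $R_b=i[H_\cB,Q+O_b]$ we have
\[
j_b=R_b-i\cL O_b,\qquad
j_x=j_b-i\cL\sum_{y=b+1}^{x}(n_y-\tfrac12)\quad(b\le x<b+d_b).
\]
Hence $j=R-i\cL A$, where $R=\sum_bd_bR_b$ and
$A=\sum_bd_bO_b+\sum_yc_y(n_y-\frac12)$. Here $0\le c_y\le d_b$ between $b$ and
the next barrier. Traceless operators on disjoint blocks are orthogonal, so
\[
\|R\|_2^2\le e^{-2r\ell}\sum_bd_b^2,\qquad \|A\|_2^2\le C\ell\sum_bd_b^3 .
\]
The gaps have geometric tails, which gives
$\mathbb{E}\sum_bd_b^k\le CL(\ell e^{c\ell})^{k-1}$ for $k=2,3$. Since
$L\sigma_L/\beta\le2\|R\|_2^2/\eta+2\eta\|A\|_2^2$,
\[
\sigma(i\eta)\le C\beta\big(\eta\,\ell^3e^{2c\ell}+\eta^{-1}\ell\,e^{(c-2r)\ell}\big).
\]
For small $\eta$, choose $\ell=\lceil2\ln(1/\eta)/(2r+c)\rceil$.
\end{proof}

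\section{Quantum lattice models}
\label{sec:models}

We treat the two models of Ref.~\onlinecite{ber10}. The $XXZ$ chain, in units of
the exchange, is
\begin{equation}
H_{XXZ}=\sum_x\big[S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1}+w_xS^z_x\big],
\end{equation}
with independent fields uniform in $[-W,W]$ and $n_x=S^z_x+\frac12$. The $\ttv$
model is
\begin{equation}
H_{\ttv}=\sum_x\big[-(t\,c_x^\dagger c_{x+1}+t'c_x^\dagger c_{x+2}+\mathrm{H.c.})
+V(n_x-\tfrac12)(n_{x+1}-\tfrac12)+w_xn_x\big],
\end{equation}
with $t=t'=1$ and independent centered Gaussian $w_x$ of variance $W^2$.

\begin{theorem}\label{thm}
\textup{(a)} There is an absolute constant $\Delta_0>0$ such that the $XXZ$
chain with $W\ge10^4$ and $|\Delta|\le\Delta_0$ satisfies
\[
\sigma(i\eta)\le C\beta\,\eta^{9/10},\qquad 0<\eta\le1 .
\]
\textup{(b)} For each $a<1$ there is a $W_0(a)$ such that both models satisfy
$\sigma(i\eta)\le C\beta\eta^a$ for $0<\eta\le1$, all $W\ge W_0(a)$, and all
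real $\Delta$ or $V$.

The constants $C$ may depend on $a$ and on the parameters of the Hamiltonian.
\end{theorem}

Part (a) is our main result. When the interaction is bounded by a fixed multiple
of $W$, a bound of type (b) can also be deduced from Ref.~\onlinecite{der24}.
What is new in (b) is the uniformity of the threshold.

\section{Construction of insulating regions}
\label{sec:barrier}

Both parts follow from one statement about a block $\cB=\{1,\dots,\ell\}$. Let
the $\xi_x$ be independent and uniform in $[0,1]$. A \emph{term} is an operator
$a(\xi)X$. Here $X=|\nu'\rangle\langle\nu|$ joins two configurations on an
interval $I$ with equal particle numbers, and $a$ is a real Lipschitz function
of the variables $\xi_x$, $x\in I$. Its \emph{flips} are the sites
$F=\{x:\nu_x\ne\nu'_x\}$. Fix positive $s,\kappa,m,C_0$ with
\begin{equation}\label{eq:cond}
s\Big(3+\frac{2\ln2}{\kappa}\Big)<1,\qquad sm>\kappa+\ln2 ,
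\end{equation}
and consider
\begin{equation}\label{eq:gen}
H=E+\sum_{\alpha,x\in\cB}K_{\alpha x}\xi_xn_\alpha+U
\end{equation}
under the following conditions.
\begin{itemize}
\item[(A1)] $E$ is a nonrandom sum of real diagonal operators of any size, each
on at most two neighboring sites.
\item[(A2)] $K$ is nonrandom, $0\le K_{\alpha x}\le C_0e^{-m|\alpha-x|}$, and
$K_{xx}-\sum_{\alpha\ne x}K_{\alpha x}\ge\frac12$.
\item[(A3)] $U$ is a finite sum of terms in $\cB$, each with a constant $M$ that
bounds $|a|$ and all $|\partial_xa|$. For each site, the terms whose intervals
begin there satisfy $\sum M^se^{\kappa|I|}\le\epsilon$.
\end{itemize}

\begin{proposition}\label{prop}
Let $0<r<\kappa/(4s)$ and $c>0$. There are $\epsilon>0$ and $\ell_0$, depending
only on $s,\kappa,m,C_0,r,c$, with the following property. If $\ell\ge\ell_0$,
then with probability at least $e^{-c\ell}$ there is a number-conserving $O$,
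supported within distance $\ell/4$ of the central cut, such that $\|O\|\le1$ and
\[
\|[H,Q+O]\|\le(1+\|H\|)\,e^{-r\ell}.
\]
\end{proposition}

For fermionic interactions of bounded degree, an interval carries at most
$C|I|^C2^{|I|}$ matrix elements. Take $\kappa=\ln2$ and $s$ just below $1/5$.
Then (A3) holds for weak interactions that decay as $\theta^{|I|}$ with any
$\theta<2^{-10}$.

\subsection{Bookkeeping}

By Eq.~(\ref{eq:cond}) we can choose $P>s/\kappa$ with
\[
1-\gamma:=s+2P(\kappa+\ln2)<1 .
\]
Choose $\kappa_*<\kappa$ larger than both $s/P$ and $4rs$. Choose
$\delta\in(0,1)$ with $\chi:=\kappa_*-s/P-\delta(\kappa+\ln2)>0$, and put
\[
q=\lceil2/\delta\rceil,\quad B=\frac{q+10}{\gamma},\quad
p_k=\Big\lceil\frac{sB+4}{\chi}\ln k\Big\rceil,\quad
C_1=1+C_0\sum_{x\in\mathbb{Z}}e^{-(m-1/P)|x|}.
\]
We then take $\epsilon_1$ small, $k_0$ large and $\epsilon$ small, in that order.
Constants $C$ in this section do not depend on these three or on $\ell$.

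Extend the block to $\mathbb{Z}$ by idle sites. To \emph{enlarge} a term by one
site is to insert $|0\rangle\langle0|+|1\rangle\langle1|$ at an adjacent site,
which gives two terms. We write each $K_{\alpha x}\xi_xn_\alpha$ as a sum of
diagonal terms on the interval from $\alpha$ to $x$, with $M=K_{\alpha x}$. These
terms are called \emph{linear}, and all others \emph{nonlinear}.

We keep $H-E$ as a nonrandom list of terms and never combine its entries. Step
$k=k_0,k_0+1,\dots$ removes the off-diagonal terms of length $k$. Each term
carries four labels:
\begin{itemize}
\item an anchor site in $I\cap\cB$;
\item a majorant $M>0$, which is a function of the variables in $I$;
\item a nonrandom integer $N$;
\item a nonrandom \emph{stiffness} $\Lambda:\mathbb{Z}\to[0,\infty)$, which
records how sensitive $M$ is to each variable.
\end{itemize}
Write $\Lambda^+=\max\Lambda$, $\Lambda^-=\min_F\Lambda$ and
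$h(x)=\dist(x,\mathbb{Z}\setminus I)/P$. At the start of step $k$ we will have:
\begin{itemize}
\item[(T1)] $|a|\le M$, \ $|\partial_xa|\le C_1N|I|^Be^{\Lambda^+}M$, \
$|\partial_x\ln M|\le C_1Ne^{\Lambda(x)}$, \ and $N\le|I|^q$.
\item[(T2)] $\Lambda\le h$ and $\Lambda^+\le k/P$.
\item[(T3)] Off-diagonal terms have $|I|\ge k$ and
$\dist(F,\mathbb{Z}\setminus I)\ge p_k$.
\end{itemize}
Bounds on derivatives are meant as Lipschitz bounds. Initially $N=1$ and
$\Lambda=0$, the anchor is the left endpoint, and every off-diagonal term is then
enlarged by $k_0$ sites at each end.

Call a level $u>0$ \emph{free} for a term if some flip $x$ has
$\Lambda(x)<u\le h(x)$. Let $\Phi$ be the Lebesgue measure of the levels in
$(0,\Lambda^+]$ that are not free. Then $\Phi=\Lambda^+$ for a diagonal term,
$\Phi\ge\Lambda^-$ for an off-diagonal term, and enlargement cannot increase
$\Phi$. The \emph{weight} of a term at step $k$ is
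\begin{equation}
\cW=(Me^{\Phi})^s\,e^{\kappa_k|I|},\qquad
\kappa_{k_0}=\kappa,\quad
\kappa_{k+1}=\kappa_k-\frac1{k^2}-\frac{2(\kappa+\ln2)(p_{k+1}-p_k)}{k}.
\end{equation}
For large $k_0$ we have $p_{k+1}-p_k\in\{0,1\}$ and $\kappa_k\ge\kappa_*$. We
choose $\epsilon$ so that the initial nonlinear terms with any one anchor have
total weight at most $\epsilon_1/2$.

Certain intervals will be declared \emph{bad}, through events that depend only
on their own variables. Let $\cG_I$ be the event that no subinterval of $I$ is
bad, and $\cG_I^-$ the event that no proper subinterval is bad. Along with the
construction we prove:
\begin{itemize}
\item[(N)] Let $\mathcal{I}$ be an interval, possibly $\mathbb{Z}$, with no bad
subinterval shorter than $k$. At the start of step $k$, the nonlinear terms
inside $\mathcal{I}$ with any one anchor have total weight at most $\epsilon_1$.
\end{itemize}

\subsection{Energy denominators}

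Let $E_I(\nu)$ be the energy contributed by the nonlinear diagonal terms whose
interval is exactly $I$. Step $k$ will create only diagonal terms longer than
$k$, so $E_I$ is final before step $|I|$. On $\cG_I^-$, these terms obey
\[
\sum Me^{\Lambda^+}\le(|I|\epsilon_1)^{1/s}e^{-\kappa_*|I|/s}
\]
by (N). For any two points $\xi,\xi'$, (T1) gives
\[
|a(\xi)-a(\xi')|\le e\,C_1|I|^{q+B}e^{\Lambda^+}\,[M(\xi)+M(\xi')]\,\|\xi-\xi'\|_1 .
\]
Indeed, if $C_1|I|^{q+B}e^{\Lambda^+}\|\xi-\xi'\|_1\le1$, then $M$ varies by at
most a factor $e$ along the segment. Otherwise $|a|\le M$ suffices.

The restriction of $E_I(\nu)$ to $\cG_I^-$ therefore has Lipschitz constant at
most $L_I=C\epsilon_1^{1/s}|I|^Ce^{-\kappa_*|I|/s}$. Extend it to a function
$\hat E_I(\nu)$ on the whole cube $[0,1]^I$ with the same constant. Since
$\kappa_*/s>1/P$, we can fix $\epsilon_1\le1$ so small that
$2\sum_{I\ni x}L_Ie^{|I|/P}\le\frac14$.

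For an off-diagonal term on $I$, let $D$ be the energy of $\nu'$ minus that of
$\nu$. We compute it from $E$, the linear terms inside $I$, and the
$\hat E_{I'}$ with $I'\subset I$. Only contributions that meet $F$ enter, and by
(T3) the relevant parts of $E$ lie inside $I$. Using (A2), we have everywhere
\begin{equation}\label{eq:D}
|\partial_xD|\le C_1e^{-\dist(x,F)/P},\qquad
|\partial_xD|\ge\tfrac14\ \text{ with a fixed sign if }x\in F .
\end{equation}

\subsection{One step}

\emph{Splitting.} Let $\varphi(u)$ equal $1$ for $|u|\le1$, $2-|u|$ for
$1\le|u|\le2$, and $0$ otherwise. For each off-diagonal term $aX$ of length $k$,
put $\lambda=\Lambda^-+B\ln k$ and split the term in two.

The \emph{resonant part} has amplitude $a\varphi(e^\lambda D)$ and labels
\[
M'=Me^{2-e^\lambda|D|},\qquad
\Lambda'(x)=\max\{\Lambda(x),\lambda-\dist(x,F)/P\}.
\]
We enlarge it by $\lceil PB\ln k\rceil$ sites at each end, which postpones it to
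a later step.

The \emph{regular part} has amplitude $a[1-\varphi(e^\lambda D)]$ and keeps $M$
and $\Lambda$. It defines a \emph{generator} $gX$ with
$g=a[1-\varphi(e^\lambda D)]/D$, majorant $e^\lambda M$ and stiffness $\Lambda$.
All three objects keep the anchor, and $N$ increases by one.

Both $\varphi$ and $|\varphi'|$ are at most $e^{2-|u|}$. The function
$(1-\varphi(u))/u$ and its derivative are bounded by one. With
Eq.~(\ref{eq:D}), this proves (T1), except that regular parts and generators
have $N\le k^q+1$. After enlargement each flip of a resonant part has
$h\ge\lambda$, so $\Lambda'\le h$. Also
$\lambda\le(k+1)/(2P)+B\ln k\le k/P$. This proves (T2).

A free level above $\lambda$ remains free, and no level below $\Lambda^-$ was
free. Thus $\Phi'\le\Phi+B\ln k$. The resonant parts made from a term of weight
$\cW$ therefore have total weight at most
\begin{equation}\label{eq:res}
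C\,k^{(1-\gamma)B}\exp(-se^\lambda|D|)\,\cW .
\end{equation}
An interval of length $k\ge k_0$ is \emph{bad} if the resonant parts made from
terms on that interval have total weight exceeding $\epsilon_1k^{-3}$. Shorter
intervals are never bad.

\emph{Conjugation.} Since $X^2=0$, the inverse of $1+gX$ is $1-gX$. We conjugate
the Hamiltonian by these factors, one at a time, in a fixed order. A term $Y$
becomes
\[
Y+gXY-gYX-g^2XYX .
\]
It is unchanged unless $I_X\cap I_Y$ contains a flip of $X$ or of $Y$. The
operator $E$ and the diagonal terms inside $I_X$ together produce $-gDX$,
provided that $\hat E_{I'}=E_{I'}$ for all $I'\subset I_X$. This cancels the
regular part, and we delete both from the list. The lists are defined by this
rule for all $\xi$. They represent the conjugated Hamiltonian when no interval
is bad.

In the remaining cases we add the nonzero products to the list, forming $XYX$ as
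two successive products. A product lives on $I_X\cup I_Y$ and keeps the anchor of
$Y$. Majorants multiply, the integers $N$ add, and
$\Lambda=\max(\Lambda_X,\Lambda_Y)$. We enlarge each product by
$\lceil\delta o\rceil$ sites on the right, where $o=|I_X\cap I_Y|$.

If the factors have lengths $k_1\le k_2$, the product has length at least
$k_2+\delta k_1>k$. Moreover $(k_2+\delta k_1)^q\ge k_2^q+k_1^q+2$. So products
satisfy (T1)--(T3), and no off-diagonal term of length $k$ is left.

\emph{Padding.} If $p_{k+1}>p_k$, we enlarge every off-diagonal term by one site
at each end. This completes the step.

\subsection{Control of the weights}

A generator contains the large factor $e^{\Lambda^-}$. The next lemma shows that
the overlap always pays for it.

\begin{lemma}\label{lem:phi}
Every product formed above has $o\ge p_k$ and
\[
\Phi\le\Phi_X-\Lambda_X^-+\Phi_Y+o/P .
\]
\end{lemma}

\begin{proof}
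If $I_X\subset I_Y$, then $o=k\ge p_k$ and $\Phi\le\Lambda^+\le k/P$, which
suffices because $\Phi_X\ge\Lambda_X^-$. This covers the second product in
$XYX$. A term strictly inside $I_X$ is diagonal and forms no product.

We may thus assume that neither interval contains the other. Every point of the
overlap then has $h_X,h_Y\le o/P$. The overlap contains a flip, so $o\ge p_k$ by
(T3).

Let $u>o/P$ be a level that is not free for the product. A flip that makes $u$
free for one factor lies outside the overlap. It would remain a flip of the
product with the same stiffness, and would make $u$ free there too. Hence $u$ is
free for neither factor.

We claim also that $u>\Lambda_X^-$. Suppose not. By (T2), all flips of $X$ have
$h_X\ge u>o/P$, so none is in the overlap. The overlap then contains a flip $y$
of $Y$. It survives in the product, where $\Lambda(y)\le o/P<u$. Since $Y$ is
off-diagonal, both intervals have length at least $k$. So $y$ is at distance at
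least $k-o+1$ from the complement of their union. But
$o<Pu\le P\Lambda_X^-\le(k+1)/2$, so this distance exceeds $Pu$. Then $u$ is
free, a contradiction.

Every non-free level of the product in $(o/P,\Lambda^+]$ is therefore counted
either in $\Phi_Y$ or in $\Phi_X-\Lambda_X^-$.
\end{proof}

Let $\cW_X$ be the weight of the term from which a generator was made. By
Lemma~\ref{lem:phi}, one product, summed over its enlargements, has weight at most
\[
k^{sB}e^{-(\kappa_k-s/P)o}(2e^{\kappa})^{\delta o+1}\cW_X\cW_Y
\le Ck^{sB}e^{-\chi p_k}\cW_X\cW_Y\le Ck^{-4}\cW_X\cW_Y .
\]
Repeated products are summed with the following lemma.

\begin{lemma}\label{lem:tree}
Let finitely many generators act in a fixed order. Generator $i$, on the interval
$I_i$, retains each term $Y$. If $I_i$ meets $I_Y$, it may add terms of total
weight at most $\beta_i\cW_Y$, whose intervals extend $I_Y$ by at most $l_i$
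sites. Suppose that $\sum_{i:\,y\in I_i}\beta_ie^{\zeta l_i}\le\zeta$ for all
$y$. Then $Y$ and its descendants have total weight at most
$e^{\zeta|I_Y|}\cW_Y$.
\end{lemma}

\begin{proof}
Let $\Sigma_i(I)$ be the sum of $\beta_{i'}e^{\zeta l_{i'}}$ over the $i'\ge i$
with $I_{i'}$ meeting $I$. We show by backward induction that generators
$i,i+1,\dots$ give total weight at most $e^{\Sigma_i(I_Y)}\cW_Y$. Extending $I_Y$
by $l_i$ sites raises $\Sigma_{i+1}$ by at most $\zeta l_i$. So if $I_i$ meets
$I_Y$, the total is at most
$e^{\Sigma_{i+1}(I_Y)}(1+\beta_ie^{\zeta l_i})\cW_Y\le e^{\Sigma_i(I_Y)}\cW_Y$.
Finally, $\Sigma_1(I)\le\zeta|I|$.
\end{proof}

We now prove (N) by induction on $k$. Terms inside $\mathcal{I}$ descend only
from terms and generators inside $\mathcal{I}$, so we count only those. Splitting
adds weight at most $k\cdot\epsilon_1k^{-3}$ per anchor.

The generators that contain a given site have $\sum\cW_X\le2k\epsilon_1$. For
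large $k_0$, Lemma~\ref{lem:tree} applies with $\beta_i=Ck^{-4}\cW_X$, $l_i=4k$
and $\zeta=\epsilon_1k^{-2}$. Descendants are at least as long as their
ancestor, so the decrement $k^{-2}$ in $\kappa_k$ absorbs the factor
$e^{\zeta|I_Y|}$. New descendants of linear terms contribute at most
$\sum\cW_Y(e^{\zeta|I_Y|}-1)\le C\zeta$ per anchor, by (A2) and
Eq.~(\ref{eq:cond}). Padding costs a factor $(2e^\kappa)^2$ on terms longer than
$k$, which the second decrement absorbs.

The weight per anchor thus stays below
$\epsilon_1(\frac12+C\sum_{k\ge k_0}k^{-2})\le\epsilon_1$. This proves (N).

\subsection{Probability of a block without bad intervals}

Put $\Pi(I)=\mathbb{P}(\cG_I)$. For $x\in I$, let $I_{<x}$ and $I_{>x}$ be the
parts of $I$ on either side of $x$.

\begin{lemma}\label{lem:prob}
If $|I|=k\ge k_0$, then
$\mathbb{P}(\cG_I^-,\ I\text{ bad})\le k^{-3}\max_{x\in I}\Pi(I_{<x})\Pi(I_{>x})$.
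\end{lemma}

\begin{proof}
For each off-diagonal term on $I$, select a flip $x$ with
$\Lambda(x)=\Lambda^-$. Group the terms by $x$ and by the integer
$v=\lceil\Lambda^-\rceil$. There are at most $Ck^2$ groups.

Fix one group and all variables except $\xi_x$. Divide $[0,1]$ into at most
$2C_1k^qe^v$ windows of length at most $(C_1k^qe^v)^{-1}$. By (T1), each majorant
in the group varies by at most a factor $e$ on a window. If a window meets
$\cG_I^-$, choose a point $\xi^*$ in the intersection. There
$\sum\cW(\xi^*)\le k\epsilon_1$ by (N). By Eq.~(\ref{eq:D}),
\[
\int_0^1\exp(-se^\lambda|D|)\,d\xi_x\le\frac8s\,e^{-\lambda}\le Ce^{-v}k^{-B}.
\]
Summing over the windows, the integral of the group's contribution to
Eq.~(\ref{eq:res}) over $\cG_I^-$ is at most $C\epsilon_1k^{q+1-\gamma B}$.

This integral vanishes unless the independent events $\cG_{I_{<x}}$ and
$\cG_{I_{>x}}$ hold. We average over the other variables, sum over the groups
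and apply Markov's inequality. The result is the stated bound with prefactor
$Ck^{q+6-\gamma B}=Ck^{-4}\le k^{-3}$.
\end{proof}

We claim that adjacent intervals $I_1,I_2$ satisfy
\begin{equation}\label{eq:super}
\Pi(I_1\cup I_2)\ge(1-4/k_0)\,\Pi(I_1)\Pi(I_2),
\end{equation}
and we use induction on their total length. If $\cG_{I_1}$ and $\cG_{I_2}$ hold
but $\cG_{I_1\cup I_2}$ fails, some minimal bad interval $I$ crosses the
junction. By independence and Lemma~\ref{lem:prob}, this has probability at most
\[
\sum_I|I|^{-3}\,\Pi(I_1\setminus I)\,\Pi(I_2\setminus I)\max_x\Pi(I_{<x})\Pi(I_{>x}).
\]
Split the piece that contains the junction, using the obvious inequality
$\Pi(I'\cup I'')\le\Pi(I')\Pi(I'')$ for disjoint pieces. Note that
$\Pi(\{x\})=1$. At most four uses of the induction hypothesis then reassemble
$I_1$ and $I_2$. The sum is at most
\[
(1-4/k_0)^{-4}\sum_{k\ge k_0}k^{-2}\,\Pi(I_1)\Pi(I_2)\le\frac4{k_0}\,\Pi(I_1)\Pi(I_2),
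\]
which proves Eq.~(\ref{eq:super}). In particular, for large $k_0$,
$\Pi([1-\ell,2\ell])\ge(1-4/k_0)^{3\ell}\ge e^{-c\ell}$.

\subsection{The dressed charge}

Assume $\cG_{[1-\ell,2\ell]}$ and stop after step $\ell$. All intervals on which
terms were split lie in $[1-\ell,2\ell]$. So (N) holds with
$\mathcal{I}=\mathbb{Z}$, and the final list represents $H'=SHS^{-1}$, where $S$
is the ordered product of the factors $1+gX$.

Choose $\mu>4r$ and $0<\zeta<\min(1,r)$ with $\mu+\zeta<\kappa_*/s$. Since
$\Phi\ge\Lambda^-$, the generators of length $k$ that contain a given site
satisfy $\sum|g|\le k^B(2k\epsilon_1)^{1/s}e^{-\kappa_*k/s}$. For large $k_0$,
therefore,
\begin{equation}\label{eq:gsum}
\sum_{X:\,y\in I_X}3|g|\,|I_X|\,e^{(\mu+\zeta)|I_X|}\le\zeta\qquad\text{for all }y,
\end{equation}
and $\|S^{\pm1}\|\le e^{\zeta\ell}$.

Let $\hat Q=S^{-1}QS$. Conjugation by one factor changes $Q$ by $-g[X,Q]$. This
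vanishes unless $I_X$ contains the central cut, and it is a multiple of $X$ with
norm at most $|g||I_X|$. We apply Lemma~\ref{lem:tree} to the subsequent
conjugations, now without enlargements and with weights $|a|e^{\mu|I|}$. We may
take $\beta_i=3|g|e^{\mu|I_X|}$ and $l_i=|I_X|$. By Eq.~(\ref{eq:gsum}),
$\hat Q-Q$ is a sum of terms that contain the cut, with
$\sum|a|e^{\mu|I|}\le1$.

Let $O$ be the sum of those terms that stay within distance $\ell/4$ of the cut.
Then $\|O\|\le1$ and $\|\hat Q-Q-O\|\le e^{-\mu\ell/4}$. Every off-diagonal term
of $H'$ is longer than $\ell$, and there are $\ell$ anchors. By (N),
\[
\|[H,\hat Q]\|\le e^{2\zeta\ell}\|[H',Q]\|
\le e^{2\zeta\ell}(\ell\epsilon_1)^{1/s}\sup_{k>\ell}ke^{-\kappa_*k/s}.
\]
For large $\ell$, these bounds prove Proposition~\ref{prop}.\qed

\section{Results and the location of the insulating regime}

\subsection{Strong disorder at arbitrary interaction}

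Suppose first that the fields are uniform in $[-W,W]$, and write
$w_x=W(2\xi_x-1)$. After a Jordan--Wigner transformation in the fermionic case,
$H_\cB/2W$ has the form (\ref{eq:gen}) with $K_{\alpha x}=\delta_{\alpha x}$. The
whole interaction belongs to $E$, and $U$ is the hopping divided by $2W$. The
Gaussian law dominates $0.48$ times this uniform law, so it costs only a factor
$0.48^\ell$ in probability.

Take $s=1/5$ and any $\kappa\ge1$. Condition (A3) holds once $W$ exceeds a
threshold that depends only on $\kappa$. We apply Proposition~\ref{prop} with
$r=1.2\kappa$ and $c=0.1$. Since $\|H_\cB\|\le C\ell$, long blocks are
$\kappa$-barriers with probability at least $e^{-\ell}$. Lemma~\ref{lem:kubo}
gives every exponent below $1-4/(2\kappa+1)$. Taking $\kappa$ large proves
Theorem~\ref{thm}(b).

\subsection{The non-interacting block at $W\ge10^4$}

In fermionic form, and up to a constant, the $XXZ$ block is
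\[
2H_\cB=\sum_x(c_x^\dagger c_{x+1}+\mathrm{H.c.})+\sum_x2w_xn_x
+2\Delta\sum_x(n_x-\tfrac12)(n_{x+1}-\tfrac12).
\]
We separate the potential into a coarse and a fine part, $2w_x=u_x+b\xi_x$. Here
$0<b\le1$, and $u_x$ is uniform in $[-w,w]$ with $w=2W-1\ge19999$. The true law
of $2w_x$ dominates $w/2W$ times the law of $u_x+b\xi_x$. This replacement
therefore costs at most a factor $e^{-0.0001\ell}$ in probability.

Let $T_I$ be the one-particle matrix on an interval $I$, with unit hopping and
potential $u$. Constants $C$ in this subsection are absolute.

\begin{lemma}\label{lem:free}
Let $\theta_0=6.2\times10^{-4}$. With probability at least $e^{-0.03\ell}$,
$T_\cB$ has real orthonormal eigenvectors $\psi_\alpha$, $\alpha\in\cB$, with
eigenvalues $\varepsilon_\alpha$, such that
\[
\psi_\alpha(\alpha)\ge0.99,\qquad
|\psi_\alpha(x)|\le C\theta_0^{|x-\alpha|},\qquad
|\varepsilon_\alpha-\varepsilon_{\alpha'}|\ge C^{-1}(0.89)^{|\alpha-\alpha'|}
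\quad(\alpha\ne\alpha').
\]
\end{lemma}

\begin{proof}
Put $\theta=5\times10^{-4}$ and $\delta_l=10^{-3}(0.9)^l$. On each interval
$I\subset\cB$ of length $l\ge2$ we impose three conditions.
\begin{itemize}
\item[(i)] If $l\le11$, the potentials at its two ends differ by at least 30.
\item[(ii)] The eigenvalues of $T_I$ are separated by at least $\delta_l$.
\item[(iii)] For each end $y$ of $I$ and each $\alpha\in I$ with
$k=|y-\alpha|\ge(l-1)/2$, the normalized eigenvectors of $T_I$ satisfy
$\sum_\psi|\psi(\alpha)|^{3/2}|\psi(y)|^{1/2}\le10^4\theta^{k/2}$.
\end{itemize}

\emph{Probability.} Condition (i) fails with probability at most $30/w$.

For (ii) we use Minami's estimate.\cite{min96} If the potential has density at
most $\rho$, then an energy interval of length $\omega$ contains two or more
eigenvalues of $T_I$ with probability at most $(\pi\rho\omega l)^2/2$. Covering
$[-w-2,w+2]$ by half-overlapping intervals of length $2\delta_l$ bounds the
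probability of failure by $10\delta_ll^2/w\le6\times10^{-7}l^2(0.9)^l$.

For (iii), let $I'$ be the $k$ sites beyond $\alpha$ on the side of $y$. An
eigenvector of energy $z$ satisfies $|\psi(\alpha)|=|\det(T_{I'}-z)||\psi(y)|$.
Spectral averaging\cite{sim86} states that
$\int du_\alpha\sum_\psi\psi(\alpha)^2f(z_\psi)=\int f(z)\,dz$ for every $f\ge0$
that is independent of $u_\alpha$. The determinant is affine in each potential,
and $\sup_z\mathbb{E}|u_x-z|^{-1/2}=2/\sqrt w$. Integrating the potentials one
at a time gives $\mathbb{E}|\det(T_{I'}-z)|^{-1/2}\le(2/\sqrt w)^k$. The sum in
(iii) thus has mean at most $(1+2/w)(2/\sqrt w)^k$, and it exceeds its threshold
with probability at most $1.1\times10^{-4}(0.64)^k$. Summing over $y$ and $k$
gives at most $10^{-3}(0.8)^l$.

Let $f_l$ be the sum of these bounds for length $l$. Then
\[
\sum_lf_l\,e^{0.03(l-1)}\le0.018+0.003+0.004<1-e^{-0.03}.
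\]
Let $Z_x$ be the probability that all conditions hold within $[1,x]$. By
independence, $Z_x\ge Z_{x-1}-\sum_lf_lZ_{x-l}$. Induction gives
$Z_x\ge e^{-0.03}Z_{x-1}$, so $Z_\ell\ge e^{-0.03\ell}$.

\emph{Eigenvectors.} Suppose that a symmetric matrix has level spacings at least
$\delta'$, and that a unit vector solves its eigenvalue equation with residual
$\rho'\le\delta'/4$. By the spectral theorem, that vector is within
$2\rho'/\delta'$ of a unit eigenvector.

Fix $\alpha$ and let $I_k=\cB\cap[\alpha-k,\alpha+k]$. Starting from the site
vector $\phi_0$ at $\alpha$, we use this fact to pass from an eigenvector
$\phi_k$ of $T_{I_k}$ to an eigenvector $\phi_{k+1}$ of $T_{I_{k+1}}$. The
residual is at most $\sqrt2\max_\pm|\phi_k(\alpha\pm k)|$. Put
$e_k=\|\phi_k-\phi_{k-1}\|$ and $e_0=1$, so that
$|\phi_k(\alpha\pm k)|\le e_k$.

For $k\le4$, condition (i) makes the spacings of $T_{I_{k+1}}$ at least 26.
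Hence $e_{k+1}\le0.109\,e_k$. For $k\ge5$, as long as
$|\phi_k(\alpha)|\ge0.87$, condition (iii) gives
$|\phi_k(\alpha\pm k)|\le2\times10^8\theta^k$. By (ii),
\[
e_{k+1}\le\frac{4\sqrt2\times10^8\,\theta^k}{\delta_{2k+3}}\le10^{12}\theta_0^k<10^{-4}.
\]
Thus $\sum_{k\ge1}e_k<0.13$, which closes the induction. The final vector
$\psi_\alpha$ is within $0.13$ of $\phi_0$, and
$|\psi_\alpha(x)|\le\sum_{k\ge|x-\alpha|}e_k$. This proves the first two bounds.
The spectrum is simple, so the $\ell$ vectors $\psi_\alpha$ are orthogonal.

\emph{Energies.} Let $d=\alpha'-\alpha>0$ and $I=\cB\cap[\alpha-k,\alpha'+k]$.
The restrictions of $\psi_\alpha$ and $\psi_{\alpha'}$ to $I$ are orthonormal,
and solve the eigenvalue equation of $T_I$, up to errors $C\theta_0^k$. For $k$
above an absolute constant, $T_I$ therefore has two eigenvalues within
$2|\varepsilon_\alpha-\varepsilon_{\alpha'}|+C\theta_0^k$ of
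$\varepsilon_\alpha$. By (ii),
\[
\delta_{d+2k+1}\le4|\varepsilon_\alpha-\varepsilon_{\alpha'}|+2C\theta_0^k .
\]
Take $k=\lceil d/50\rceil$ plus a large absolute constant. Since
$(\theta_0/0.81)^{1/50}<0.9$, the last term is at most half the left side. Since
$(0.9)^{1.04}>0.89$, the third bound follows.
\end{proof}

\subsection{Weak interactions at $W\ge10^4$}

Condition on a potential $u$ as in Lemma~\ref{lem:free}, and let
$\Psi_{\alpha x}=\psi_\alpha(x)$. In this basis the one-particle Hamiltonian is
$\varepsilon+b\,\Xi$, where $\varepsilon$ is diagonal and
$\Xi_{\alpha\alpha'}=\sum_x\xi_x\psi_\alpha(x)\psi_{\alpha'}(x)$. We remove the
off-diagonal part to first order with the antisymmetric matrix
\[
A_{\alpha\alpha'}=\frac{b\,\Xi_{\alpha\alpha'}}{\varepsilon_\alpha-\varepsilon_{\alpha'}}
\quad(\alpha\ne\alpha'),\qquad [A,\varepsilon]=-b\,\Xi^{\rm off}.
\]

To track locality, write a matrix as a sum of single entries $f(\xi)$. Label each
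entry by an interval $I$ that contains both of its indices and all sites on which
$f$ depends. With $\theta_1=1/1300$, use the norm
\[
\max_{\rm rows}\ \sum\theta_1^{1-|I|}\big(\sup|f|+\max_x\sup|\partial_xf|\big).
\]
It is submultiplicative, because the intervals in a product share a site. Since
$\theta_0/0.89<\theta_1$, Lemma~\ref{lem:free} bounds the norms of $\Psi$,
$\Psi^T$, $\Xi$ and $A/b$ by an absolute constant. The same is then true of the
orthogonal matrix $\Gamma=e^A\Psi$ and its transpose. The commutator series gives
\[
e^A(\varepsilon+b\,\Xi)e^{-A}=\varepsilon+b\,\Xi^{\rm diag}+O(b^2)
\]
in this norm.

Introduce the fermions $d_\alpha=\sum_x\Gamma_{\alpha x}c_x$ and apply the
Jordan--Wigner transformation to them. Then $2H_\cB/b$ has the form
(\ref{eq:gen}) with
\[
E=b^{-1}\sum_\alpha\varepsilon_\alpha d_\alpha^\dagger d_\alpha,\qquad
K_{\alpha x}=\psi_\alpha(x)^2 .
\]
Condition (A2) holds with $m=2\ln(1/\theta_0)$, because
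$\sum_\alpha K_{\alpha x}=1$ and $K_{xx}\ge0.98$.

The operator $U$ consists of the quadratic remainder and the interaction. On an
interval $I$ it contains at most $C|I|^4$ monomials, each with at most $2^{|I|}$
nonzero matrix elements. Their coefficients, and the derivatives of these, are at
most $C(b+|\Delta|/b)|I|\theta_1^{|I|}$. Take $\kappa=\ln2$ and $s=0.198$, which
satisfy Eq.~(\ref{eq:cond}). The sum in (A3) is at most
\[
C(b+|\Delta|/b)^s\sum_{l\ge1}l^5(4\theta_1^s)^l .
\]
The series converges because $4\theta_1^s<0.97$. We choose first $b$ and then
$\Delta_0$ small, both independently of $W$, so that Proposition~\ref{prop}
applies with $r=0.85<\kappa/(4s)$ and $c=0.0005$.

The proposition gives an almost conserved operator $\tilde Q+\tilde O$. Here
$\tilde Q$ counts the $d$ particles in the right half, and $\tilde O$ involves
only modes within distance $\ell/4$ of the central cut. Put
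$O'=\tilde Q-Q+\tilde O$, so that $\|O'\|\le\ell+1$. By the decay of $\Gamma$,
the commutators of $O'$ with $c_1$, $c_\ell$ and their adjoints are
$O(\theta_1^{\ell/4})$. The same holds for the original spin operators at these
two sites, because $O'$ commutes with the fermion parity.

Averaging $O'$ over conjugation by the Pauli matrices at sites $1$ and $\ell$
gives a number-conserving $O$ that acts on neither site, with
$\|O-O'\|=O(\theta_1^{\ell/4})$. For large $\ell$, the block is therefore a
$0.8$-barrier. Collecting the three costs in probability, this happens with
probability at least $e^{-0.031\ell}$. Since
\[
1-\frac{4(0.031)}{2(0.8)+0.031}>0.92 ,
\]
Lemma~\ref{lem:kubo} proves Theorem~\ref{thm}(a).\qed

\section{Conclusions}

We have shown that the weakly interacting random-field $XXZ$ chain has zero dc
conductivity at infinite temperature for every $W\ge10^4$, with
$\beta\eta/C\le\sigma(i\eta)\le C\beta\eta^{9/10}$. This is a rigorous upper
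limit on the field at which dc transport disappears at weak interaction. In both
models of Ref.~\onlinecite{ber10}, the exponent approaches the insulating value
one at strong disorder, uniformly in the interaction. The underlying criterion
asks for a decay length below $1/(10\ln2)$, a factor of twenty from the heuristic
avalanche value $2/\ln2$.\cite{der17}

We have not computed $\Delta_0$, which is very small. For the values
$\Delta=0.5$ and $\Delta=1$ studied numerically, our threshold is finite but not
explicit. We have also not proved MBL or the exact law
$\sigma(i\eta)\propto\eta$. Our barriers are rare, and the bounds allow slow
subdiffusive transport between them.

\begin{thebibliography}{99}
\bibitem{bas06} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys.
\textbf{321}, 1126 (2006).
\bibitem{oga07} V. Oganesyan and D. A. Huse, Phys. Rev. B \textbf{75}, 155111 (2007).
\bibitem{ber10} T. C. Berkelbach and D. R. Reichman, Phys. Rev. B \textbf{81},
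224429 (2010); arXiv:1003.5224.
\bibitem{der17} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{mor22} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and
D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{sel22} D. Sels, Phys. Rev. B \textbf{106}, L020202 (2022).
\bibitem{col24} J. Colbois, F. Alet, and N. Laflorencie, arXiv:2403.09608.
\bibitem{imb16} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{der26} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{bor26} D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu,
J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.
\bibitem{elg26} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{der24} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak,
arXiv:2408.04338.
\bibitem{sca26} A. Scardicchio and S. L. Sondhi, arXiv:2609.13834.
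\bibitem{aiz93} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157},
245 (1993).
\bibitem{aga15} K. Agarwal, S. Gopalakrishnan, M. Knap, M. M\"uller, and
E. Demler, Phys. Rev. Lett. \textbf{114}, 160401 (2015).
\bibitem{der20} W. De Roeck, F. Huveneers, and S. Olla, J. Stat. Phys.
\textbf{180}, 678 (2020).
\bibitem{min96} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{sim86} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\end{thebibliography}

\end{document}
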